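\documentclass[a4paper,11pt]{amsart}

\usepackage{amsmath, amsthm, amsfonts, amssymb}
\usepackage[bookmarks=false]{hyperref}

\numberwithin{equation}{section}

\newtheorem{letterthm}{Theorem}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\theoremstyle{definition}
\newtheorem*{definition}{Definition}

\newcommand{\rd}{\mathrm{d}}
\newcommand{\rL}{\mathrm{L}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Relative strong ergodicity and local spectral gap}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that an extension of probability measure preserving actions is relatively strongly ergodic if and only if it has relative local spectral gap. More generally, if the bounded almost central nets of a tracial von Neumann algebra lie asymptotically in a given subalgebra, then a linear inequality holds on a large corner. When the subalgebra is the commutant, we obtain a spectral gap for the compressed operators, with a constant that is optimal up to a universal factor. Marrakchi's local spectral gap theorem is the case of the scalars, without the control of the constant.
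\end{abstract}

\maketitle

\section{Introduction}

Marrakchi proved in \cite{Ma18} that an ergodic measure preserving action is strongly ergodic exactly when it has local spectral gap in the sense of \cite{BISG17}. He derived this from a criterion for von Neumann algebras, whose hypothesis is that bounded almost central nets are asymptotically scalar. In this paper we replace the scalars by a subalgebra, and we determine the size of the gap. We start with the relative form of the two notions.

\begin{definition}
Let $\Gamma \curvearrowright (X,\mu)$ be a probability measure preserving action of a discrete group and let $Y$ be a factor of it. The action is \emph{strongly ergodic relative to $Y$} if every bounded net $(f_i)$ in $\rL^\infty(X)$ with $\|g\cdot f_i-f_i\|_2\to 0$ for all $g\in\Gamma$ satisfies $\|f_i-E_Y(f_i)\|_2\to 0$. It has \emph{local spectral gap relative to $Y$} on a set $B \subset X$ if there are a finite set $S\subset\Gamma$ and $\kappa>0$ such that, for all $f\in \rL^2(X)$,
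\[ \inf_{y\in \rL^2(Y)}\int_B|f-y|^2\,\rd\mu\le\kappa\sum_{g\in S}\int_{B\cap g^{-1}B}|f(gx)-f(x)|^2\,\rd\mu(x). \]
\end{definition}

\begin{letterthm}\label{A}
Let $\Gamma \curvearrowright (X,\mu)$ be a probability measure preserving action of a discrete group and let $Y$ be any factor. The following are equivalent:
\begin{enumerate}
\item The action is strongly ergodic relative to $Y$.
\item The action has local spectral gap relative to $Y$ on sets of measure arbitrarily close to $1$.
\end{enumerate}
\end{letterthm}

Now let $(M,\tau)$ be a tracial von Neumann algebra, $P\subset N\subset M$ von Neumann subalgebras and $\Sigma\subset M$ a self-adjoint set. Every bounded $\Sigma$-central net in $N$ lies asymptotically in $P$ if and only if, for every $\eps>0$, there are a finite self-adjoint set $S\subset\Sigma$ and $\alpha>0$ such that
\begin{equation}\label{weakintro}
\|x-E_P(x)\|_2^2\le\alpha\sum_{a\in S}\|xa-ax\|_2^2+\eps\quad\text{for all }x\in N\text{ with }\|x\|\le1.
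\end{equation}
This is a weak Poincar\'e inequality in the sense of \cite{RW01}. The next theorem removes the error term at the cost of a corner of comparable size.

\begin{letterthm}\label{B}
There is a universal constant $C$ with the following property. Suppose that \eqref{weakintro} holds and that $P$ commutes with $S$. Then there is a projection $p\in P'\cap N$ with $\tau(1-p)\le C\eps$ such that every $x\in pNp$ with $E_P(x)=0$ satisfies
\[ \|x\|_2^2\le C\alpha\sum_{a\in S}\|x(pap)-(pap)x\|_2^2. \]
\end{letterthm}

For $P=\mathbf C$ this contains \cite[Theorem B]{Ma18}, and the bounds are new in that case too. The proof in \cite{Ma18} goes through a Cheeger inequality, which squares the constant and makes it depend on the size of $S$. Our bounds are optimal up to the value of $C$: for every nonsingular action on a $\sigma$-finite measure space, the implication can be reversed (Corollary \ref{actions}).

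The third theorem makes no assumption on $P$, and it has a converse in every tracial algebra.

\begin{letterthm}\label{C}
Suppose that \eqref{weakintro} holds. Then there are a projection $p\in N$ with $\tau(1-p)\le81\eps$ and an element $b\in N$ with $\|b\|\le2$ such that, for all $x\in N$,
\[ \inf_{y\in P}\|p(x-y)p\|_2\le 9\Big(\alpha\sum_{a\in S}\|xa-ax\|_2^2\Big)^{1/2}+2\|xb-bx\|_2. \]
If $P$ commutes with $S$, one can take $b=0$ and $p\in P'\cap N$. Conversely, for every projection $p\in N$ and every contraction $x\in N$,
\begin{equation}\label{converse}
\|x-E_P(x)\|_2^2\le19\inf_{y\in P}\|p(x-y)p\|_2^2+108\,\tau(1-p).
\end{equation}
\end{letterthm}

We deduce relative versions of Connes' spectral gap theorem \cite[Theorem 2.1]{Co76}. For instance, Popa's notions of spectral gap and w-spectral gap \cite{Po12}, which differ in general, agree for every subfactor that equals its relative bicommutant (Corollary \ref{connes}).

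Theorem \ref{general} is a version of Theorem \ref{B} for arbitrary von Neumann algebras. It contains \cite[Theorem 2.1]{Ma18} and removes the boundedness assumption made there. We do not obtain a constant linear in $\alpha$ when $N$ is not tracial. In Theorem \ref{A}, for a general factor $Y$, our proof enlarges the set $S$.

Let us describe the closest earlier work. Li, Vigolo and Zhang extended the theorem of \cite{Ma18} to ergodic nonsingular actions \cite{LVZ20a,LVZ20b}, and \cite{HMV17} gives a spectral gap for the full group. These results concern the case $P=\mathbf C$. Ioana and Vaes \cite{IV15} showed that w-spectral gap passes from bounded elements to subtracial vectors, which is close in spirit to inequality \eqref{H} below. Alekseev, Liu and Thom \cite{ALT26} decompose perturbations of matrix tuples into quantum expanders, starting from a spectral gap in the ultraproduct and using a Cheeger inequality. For Markov chains, the passage from Poincar\'e inequalities on subsets to a weak Poincar\'e inequality is in \cite[Section 4.4]{ALPW22}. On $\mathbf R^d$, weighted Poincar\'e inequalities are derived from weak ones in \cite{CCG26}. The two main new tools here are Lemma \ref{dominated} and Lemma \ref{gluing}.

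\section{Local spectral gap relative to an arbitrary subalgebra}

We work in the following setting. Let $N$ be a von Neumann algebra with a faithful normal state $\varphi$, written $\tau$ when it is a trace, and put $\|x\|_\varphi=\varphi(x^*x)^{1/2}$. Let $P$ be a von Neumann subalgebra of the centralizer of $\varphi$, and $E_P$ the $\varphi$-preserving conditional expectation. Let $H$ be an $N$-$N$-bimodule with an antiunitary involution $J$ such that $J(x\zeta y)=y^*(J\zeta)x^*$, and fix $\xi=J\xi\in H$. For a projection $p\in N$ and $x\in pNp$, put
\[ \xi_p=p\xi p,\qquad \partial_px=\xi_px-x\xi_p,\qquad \cE_p(x)=\|\partial_px\|^2. \]
We omit the index when $p=1$. Since $J\partial_px=-\partial_p(x^*)$, we have $\cE_p(x+iy)=\cE_p(x)+\cE_p(y)$ for self-adjoint $x,y$. Our hypothesis is that, for some $\alpha,\eps>0$,
\begin{equation}\label{W}
\|x-E_P(x)\|_\varphi^2\le\alpha\,\cE(x)+\eps\quad\text{for all }x\in N\text{ with }\|x\|\le1.
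\end{equation}
If $N\subset M$ and $S=JS\subset \rL^2(M)$ is finite, we take $H=\bigoplus_{a\in S}\rL^2(M)$ and $\xi=(a)_{a\in S}$, with the involution $(\zeta_a)_a\mapsto(J\zeta_{Ja})_a$. So \eqref{weakintro} is a case of \eqref{W}, and Theorem \ref{C} is a case of the following.

\begin{thm}\label{arbitrary}
Suppose that $\varphi=\tau$ is a trace and that \eqref{W} holds. Then there are a projection $p\in N$ with $\tau(1-p)\le81\eps$ and $b\in N$ with $\|b\|\le2$ such that
\[ \forall x\in N,\quad\inf_{y\in P}\|p(x-y)p\|_2\le9(\alpha\,\cE(x))^{1/2}+2\|[x,b]\|_2. \]
If $P$ commutes with $\xi$, one can take $b=0$ and $p\in P'\cap N$. Moreover, \eqref{converse} holds.
\end{thm}

Let $N_1$ be the commutant of the right action of $P$ on $\rL^2(N,\varphi)$. It contains $N$ and the Jones projection $e_P$, and it carries a faithful normal semifinite trace with $\Tr(xe_Py)=\varphi(yx)$ for $x,y\in N$.

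\begin{prop}\label{kernel}
Suppose that \eqref{W} holds. Then there is a self-adjoint $\eta\in \rL^2(N_1,\Tr)$ such that $\|\eta-e_P\|_2^2\le\eps$ and $\|[x,\eta]\|_2^2\le2\alpha\,\cE(x)$ for all $x\in N$. There is also $\omega\in N_*^+$ with $\omega(1)\le4\eps$ such that
\begin{equation}\label{H}
\forall x=x^*\in N,\quad\|x-E_P(x)\|_\varphi^2\le2\alpha\,\cE(x)+\omega(x^2).
\end{equation}
If $P$ commutes with $\xi$, then $\eta$ commutes with $P$ and $\omega$ is $\Ad\,\cU(P)$-invariant.
\end{prop}

The proposition comes from a statement about unitary representations. For $\xi=0$ it is the familiar fact that a vector with a small orbit is close to an invariant vector.

\begin{lem}\label{dominated}
Let $\pi$ and $\rho$ be unitary representations of a group $G$, and let $\eta_0$ and $\xi$ be vectors in their respective spaces. Suppose that
\[ \forall g\in G,\quad\|\pi(g)\eta_0-\eta_0\|^2\le\alpha\|\rho(g)\xi-\xi\|^2+\eps. \]
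Then there is a vector $\eta$ with $\|\eta-\eta_0\|^2\le\eps/2$ such that
\[ \forall g\in G,\quad\|\pi(g)\eta-\eta\|^2\le\alpha\|\rho(g)\xi-\xi\|^2. \]
\end{lem}
\begin{proof}
Consider the continuous convex functions
\[ f(\zeta)=\|\zeta-\eta_0\|^2-\eps/2,\qquad f_g(\zeta)=\|\pi(g)\zeta-\zeta\|^2-\alpha\|\rho(g)\xi-\xi\|^2. \]
We claim that for every finitely supported family $t_g\ge0$ there is $\zeta$ with $f(\zeta)+\sum_gt_gf_g(\zeta)\le0$. Put $D_\pi=\sum_gt_g(2-\pi(g)-\pi(g)^*)$ and define $D_\rho$ likewise. Expanding the exponential gives a symmetric probability measure $m$ on $G$ with $e^{-D_\pi}=\pi(m)$ and $e^{-D_\rho}=\rho(m)$. Take $\zeta=(1+D_\pi)^{-1}\eta_0$. Since $t/(1+t)\le1-e^{-t}\le t$ for $t\ge0$, we get
\begin{align*}
\|\zeta-\eta_0\|^2+\langle D_\pi\zeta,\zeta\rangle&=\langle D_\pi(1+D_\pi)^{-1}\eta_0,\eta_0\rangle\le\langle(1-e^{-D_\pi})\eta_0,\eta_0\rangle\\
&=\frac12\int\|\pi(g)\eta_0-\eta_0\|^2\,\rd m(g)\\
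&\le\frac\eps2+\alpha\langle(1-e^{-D_\rho})\xi,\xi\rangle\le\frac\eps2+\alpha\langle D_\rho\xi,\xi\rangle.
\end{align*}
This is the claim.

Let $F\subset G$ be finite and $\delta>0$. Suppose that no $\zeta$ satisfies $f(\zeta)\le\delta$ and $f_g(\zeta)\le\delta$ for all $g\in F$. Separation in $\mathbf R\times\mathbf R^F$ gives $\lambda,\lambda_g\ge0$ such that $\lambda f+\sum_{g\in F}\lambda_gf_g>0$ everywhere. Evaluating at $0$ shows that $\lambda>0$, which contradicts the claim. So these weakly compact sets of solutions are all non-empty, and any $\eta$ in their intersection works.
\end{proof}

\begin{proof}[Proof of Proposition \ref{kernel}]
For $x\in N$ we have
\[ \|[x,e_P]\|_2^2=\|x-E_P(x)\|_\varphi^2+\|x^*-E_P(x^*)\|_\varphi^2. \]
Hence Lemma \ref{dominated} applies, with constants $2\alpha$ and $2\eps$, to $\cU(N)$ acting by conjugation on $\rL^2(N_1)$ and on $H$, with $\eta_0=e_P$. We may replace the resulting $\eta$ by its real part. Then $\|[u,\eta]\|_2^2\le2\alpha\,\cE(u)$ for all $u\in\cU(N)$. Differentiating $u=e^{itx}$ at $t=0$ gives the same inequality for self-adjoint $x$. It follows for all $x$, since both sides are additive over real and imaginary parts.

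Put $R=\eta-e_P$ and $\omega=4\langle\,\cdot\,R,R\rangle$. For self-adjoint $x$,
\[ \sqrt2\,\|x-E_P(x)\|_\varphi=\|[x,e_P]\|_2\le(2\alpha\,\cE(x))^{1/2}+2\|xR\|_2, \]
which gives \eqref{H}. If $P$ commutes with $\xi$, then $\cE$ vanishes on $P$, so $\eta$ and $R$ commute with $P$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{arbitrary}]
As in Christensen's perturbation argument \cite{Ch79}, we use spectral projections of $\eta$. Let $f_0=1_{[1/3,\infty)}(\eta)$ and $f_1=1_{[2/3,\infty)}(\eta)$. Since $f_0\le9\eta^2$ and $1-f_1\le9(1-\eta)^2$,
\begin{equation}\label{close}
\|f_0(1-e_P)\|_2^2+\|(1-f_1)e_P\|_2^2\le9\|\eta-e_P\|_2^2\le9\eps.
\end{equation}
For $x\in N$, put $x'=(1-f_0)xf_1$. Then $\langle[x,\eta],x'\rangle\ge(\frac23-\frac13)\|x'\|_2^2$, and so
\begin{equation}\label{offdiag}
\|(1-f_0)xf_1\|_2\le3(2\alpha\,\cE(x))^{1/2}.
\end{equation}

Let $\zeta=f_1\hat1\in \rL^2(N)$. By \eqref{close}, $\|1-\zeta\|_2^2\le9\eps$. Let $f\le f_1$ be the support of $f_1e_Pf_1$, which is the projection onto $\overline{\zeta P}$. We have $\Tr(f)\ge1-\|(1-f_1)e_P\|_2^2$ and $\Tr(f_0)\le1+\|f_0(1-e_P)\|_2^2$. Hence $\Tr(f_0-f)\le9\eps$.

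Let $q\in N$ be the smallest projection with $q\ge f_0-f$. Write the range of $f_0-f$ as an orthogonal sum of right modules $\overline{\zeta_iP}$, and let $q_i\in P$ be the support of $E_P(\zeta_i^*\zeta_i)$. Then $\sum_i\tau(q_i)=\Tr(f_0-f)$. Since $\zeta_i=\zeta_iq_i$, the left support of $\zeta_i$ has trace at most $\tau(q_i)$. The supremum of these left supports is $q$, so $\tau(q)\le9\eps$. As $(1-q)f_0=(1-q)f$, inequality \eqref{offdiag} gives
\begin{equation}\label{twisted}
\inf_{y\in P}\|(1-q)(x\zeta-\zeta y)\|_2\le\|(1-f_0)x\zeta\|_2\le3(2\alpha\,\cE(x))^{1/2}.
\end{equation}

Suppose first that $P$ commutes with $\xi$. Then $f_0$, $f_1$, $\zeta$, $f$ and $q$ commute with $P$. Let $p=(1-q)\wedge1_{[1/2,\infty)}(|\zeta^*|)\in P'\cap N$. Then $\tau(1-p)\le9\eps+4\|1-\zeta\|_2^2\le45\eps$, and $\zeta c=p$ for some $c\in N$ with $\|c\|\le2$. We conclude from \eqref{twisted} and the identity $p(x-y)p=p(x\zeta-\zeta y)c$.

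In general, let $r=1_{[0,2]}(|\zeta|)$, $b=\zeta r$ and $\zeta'=(1-q)\zeta$. Then $\tau(1-r)\le9\eps$ and $\|1-\zeta'\|_2^2\le18\eps$. So $p=r\wedge1_{[1/2,\infty)}(|\zeta'|)$ satisfies $\tau(1-p)\le81\eps$. Choose $c\in N(1-q)$ with $\|c\|\le2$ and $c\zeta=p$. Since $\zeta p=bp$ and $cb=p$, we have
\[ p(x-y)p=c(x\zeta-\zeta y)p-c[x,b]p, \]
and we conclude from \eqref{twisted} again.

It remains to prove \eqref{converse}. Let $x$ be a self-adjoint contraction, $y=y^*\in P$ and $d=\|p(x-y)p\|_2$. Put $s_\pm=1_{(2,\infty)}(\pm y)$, $s=s_++s_-$ and $t_\pm=s_\pm\wedge p$. From $\pm t_\pm(y-x)t_\pm\ge t_\pm$ we get $\tau(t_+)+\tau(t_-)\le d^2$, so $\tau(s)\le d^2+2\tau(1-p)$. The element $x-y(1-s)$ has norm at most $3$, and it agrees with $x-y$ on the corner given by $t=p\wedge(1-s)$. Therefore
\[ \|x-y(1-s)\|_2^2\le d^2+18\,\tau(1-t)\le19d^2+54\,\tau(1-p). \]
Apply this to the real and imaginary parts of a general contraction.
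\end{proof}

\section{Local spectral gap relative to the commutant}

In this section $P$ commutes with $\xi$. We prove two theorems, the first of which contains Theorem \ref{B}.

\begin{thm}\label{sharp}
Suppose that $\varphi=\tau$ is a trace and that \eqref{W} holds. Then there is a projection $p\in P'\cap N$ with $\tau(1-p)\le10^7\eps$ such that $\|x\|_2^2\le10^5\alpha\,\cE_p(x)$ for every $x\in pNp$ with $E_P(x)=0$.
\end{thm}

\begin{thm}\label{general}
Let $N\subset M$ be von Neumann algebras, $\varphi$ a faithful normal state on $N$, and $\Sigma=J\Sigma\subset \rL^2(M)$ any subset. Let $P$ be a von Neumann subalgebra of the centralizer of $\varphi$ which commutes with $\Sigma$. Suppose that every bounded net $(x_i)$ in $N$ with $\|x_ia-ax_i\|\to0$ for all $a\in\Sigma$ satisfies $\|x_i-E_P(x_i)\|_\varphi\to0$.

Then there are projections $p\in P'\cap N$ arbitrarily close to $1$ for which one can find a finite set $S\subset\Sigma$ and $\kappa>0$ such that every $x\in pNp$ with $E_P(x)=0$ satisfies
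\[ \|x\|_\varphi\le\kappa\sum_{a\in S}\|p(xa-ax)p\|. \]
\end{thm}

Let $Q=P'\cap N$ and let $Z$ be the center of $P$. Then $Z$ is central in $Q$, and $E_P=E_Z$ on $Q$. Recall that $E_Q(x)$ lies in the strongly closed convex hull of $\{uxu^*\mid u\in\cU(P)\}$. Hence every $\Ad\,\cU(P)$-invariant normal functional is preserved by $E_Q$. We write $s(g)$ for the support of a positive element $g$.

For a vector $\zeta\in H$ commuting with $P$, define $|\zeta|^2\in \rL^1(Z,\varphi)^+$ by $\varphi(z|\zeta|^2)=\langle z\zeta,\zeta\rangle$ for $z\in Z$. Let $\omega$ be as in Proposition \ref{kernel} and let $\theta\in \rL^1(Z,\varphi)^+$ be the density of $\omega|_Z$, so that $\varphi(\theta)\le4\eps$. Applying \eqref{H} to $zy$ for all projections $z\in Z$ gives
\begin{equation}\label{HZ}
E_Z(y^2)-E_Z(y)^2\le2\alpha|\partial y|^2+\theta\quad\text{for every self-adjoint contraction }y\in Q.
\end{equation}
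From now on we only use \eqref{H} and the invariance of $\omega$, and we do not need $\varphi(1)=1$. These assumptions survive when we cut down $N$, $P$ and $\xi$ by a projection of $Z$.

The main step in the proof of Theorem \ref{sharp} is the following proposition.

\begin{prop}\label{pruning}
Suppose that $\varphi=\tau$ is a trace and that $\theta\le10^{-6}$. Put $T=2560\alpha$. Then there are a projection $p\in Q$ and a contraction $v\in Qp$ such that:
\begin{enumerate}
\item $E_Z(1-p)\le4\theta$, $E_Z(|1-v|^2)\le256\,\theta$ and $|\xi v-v\xi_p|^2\le\theta/(8\alpha)$.
\item $\|g\|_2^2\le T\cE_p(g)$ for every $g\in(pQp)^+$ with $E_Z(s(g))\le1/64$.
\end{enumerate}
\end{prop}

The maximality argument of \cite{Ma18} discards projections with small boundary. We discard projections with small capacity, that is, projections lying under an element of small energy. The next lemma shows that the cost of these operations adds up, although each one is performed in a different corner and the cut-offs do not commute.

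\begin{lem}\label{gluing}
Let $1=p_0\ge p_1\ge\dots\ge p_n$ be projections in $N$. For $1\le j\le n$, let $g_j\in p_{j-1}Np_{j-1}$ be a positive contraction with $g_j(p_{j-1}-p_j)=p_{j-1}-p_j$. Put $w_j=p_{j-1}\cos(\pi g_j/2)$ and $v=w_1\cdots w_n$. Then $v=vp_n$ and
\[ \|\xi v-v\xi_{p_n}\|^2\le5\sum_{j=1}^n\cE_{p_{j-1}}(g_j). \]
\end{lem}
\begin{proof}
We use the following standard fact here and below. If $x\in pNp$ is self-adjoint, its left and right actions commute, so there is a finite positive measure $\nu$ on $\mathbf R^2$ such that, for all bounded Borel functions $f$,
\begin{equation}\label{joint}
\cE_p(f(x))=\int|f(s)-f(t)|^2\,\rd\nu(s,t).
\end{equation}

Write $\xi_j=\xi_{p_j}$. The idea is to complete $v$ to an isometric column. We construct by induction $v_0,\dots,v_n\in Np_n$, with $v_0=v$, such that
\[ \sum_iv_i^*v_i=p_n,\qquad\sum_i\|\xi_iv_i-v_i\xi_n\|^2\le5\sum_{j=1}^n\cE_{p_{j-1}}(g_j). \]
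For $n=0$ take $v_0=1$. Suppose that $v_0,\dots,v_{n-1}$ are given for $n-1$. Put $p=p_{n-1}$, $w=w_n$ and $s=\sin(\pi g_n/2)$. Then $w$ and $s$ commute with $p_n$, and $w=wp_n$. The new column is $(v_0w,\dots,v_{n-1}w,sp_n)$, which satisfies the first condition.

Let $D_i=\xi_iv_i-v_i\xi_{n-1}$. Then
\[ \xi_iv_iw-v_iw\xi_n=(D_iw+v_i\,\partial_pw)p_n,\qquad\xi_nsp_n-sp_n\xi_n=p_n(\partial_ps)p_n. \]
The vector $K=\sum_iv_i^*D_i=\sum_iv_i^*\xi_iv_i-\xi_{n-1}$ satisfies $JK=K$, while $J\partial_pw=-\partial_pw$. Thus $\re\langle K,\partial_pw\rangle=0$. Since $K=Kp$ and the column is a contraction, we get
\begin{align*}
2\re\sum_i\langle D_iw,v_i\,\partial_pw\rangle&=2\re\langle Kw,\partial_pw\rangle=-2\re\langle K(p-w),\partial_pw\rangle\\
&\le\sum_i\|D_i(p-w)\|^2+\cE_p(w).
\end{align*}
As $w^2+(p-w)^2\le p$, it follows that
\[ \sum_i\|D_iw+v_i\,\partial_pw\|^2\le\sum_i\|D_i\|^2+2\cE_p(w). \]
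Finally, $2\cE_p(w)+\cE_p(s)\le\frac{\pi^2}{2}\cE_p(g_n)\le5\cE_p(g_n)$ by \eqref{joint}.
\end{proof}

The second lemma reduces questions about $N$ to questions about $Q$. Its proof uses the matrix trick of \cite{AY81}.

\begin{lem}\label{average}
Let $p\in Q$ be a projection, $x\in pNp$ self-adjoint and $\lambda>0$. Put
\[ k=E_Q(x^2)^{1/2},\qquad m=\lambda E_Z(x^2)^{1/2},\qquad g=(k-mp)_+. \]
Then $k,g\in pQp$ and $E_Z(s(g))\le\lambda^{-2}$. Each of $\cE_p(k)$, $\cE_p(g)$ and $\cE_p(k-g)$ is at most $2\cE_p(x)$.
\end{lem}
\begin{proof}
The support estimate follows from $m^2s(g)\le k^2$, since $k$ vanishes where $m$ does.

A convex combination $\sum_{i=1}^nt_iu_ix^2u_i^*$ with $u_i\in\cU(P)$ equals $X^*X$, where $X$ is the column $(t_i^{1/2}u_ixu_i^*)_i$. The self-adjoint matrix $\left(\begin{smallmatrix}0&X^*\\X&0\end{smallmatrix}\right)$ has energy $2\cE_p(x)$ with respect to the diagonal vector $\xi_p\otimes1\in M_{n+1}(H)$. By \eqref{joint}, the energy of its absolute value is no larger. Looking at the upper left entry gives $\cE_p(|X|)\le2\cE_p(x)$, and a strong limit gives $\cE_p(k)\le2\cE_p(x)$. Since $mp$ commutes with $\xi_p$, the other two bounds follow from \eqref{joint} applied to $k-mp$.
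\end{proof}

\begin{proof}[Proof of Proposition \ref{pruning}]
Note that $E_Z$ is a $Z$-valued trace on $Q$. A \emph{cut} of a projection $p\in Q$ is a pair $(e,g)$ in $pQp$, where $e$ is a projection and $g$ is a positive contraction with $ge=e$, such that
\[ T|\partial_pg|^2+E_Z(s(g))\le16E_Z(e),\qquad E_Z(1-p+e)\le\tfrac1{32}. \]
Start with $p_0=1$. Given $p_{n-1}$, choose a cut $(e_n,g_n)$ of it, possibly zero, for which $\tau(e_n)$ is at least half of the supremum over all cuts. Put $p_n=p_{n-1}-e_n$ and $p=\inf_np_n$.

We first prove (1). Let $v_n=w_1\cdots w_n$ be as in Lemma \ref{gluing}. Put $d_n=E_Z(1-p_n)$ and $r_n=\bigvee_{j\le n}s(g_j)$. Applying the lemma to $z\xi$ for all projections $z\in Z$, we get
\[ |\xi v_n-v_n\xi_{p_n}|^2\le80d_n/T. \]
Also $1-v_n=r_n(1-v_n)r_n$ and $E_Z(r_n)\le16d_n\le\frac12$.

Let $y=1-v_nv_n^*$. It is supported under $r_n$, so $E_Z(y)^2\le\frac12E_Z(y^2)$. It is the identity on $\ker v_n^*$ and $v_n=v_np_n$, so $E_Z(y^2)\ge d_n$. The identity
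\[ -\partial y=(\xi v_n-v_n\xi_{p_n})v_n^*+v_n(\xi_{p_n}v_n^*-v_n^*\xi) \]
gives $|\partial y|^2\le320d_n/T$. Now \eqref{HZ} yields $d_n/2\le d_n/4+\theta$, that is, $d_n\le4\theta$.

Let $v$ be a weak limit point of $(v_n)$. Then $v=vp$, and $1-v$ is supported under $r=\sup_nr_n$, where $E_Z(r)\le64\theta$. The bound on $|\xi v_n-v_n\xi_{p_n}|^2$ passes to the limit by weak lower semicontinuity. This proves (1).

Next, let $e\in pQp$ be a projection with $E_Z(e)\le1/64$, and let $g\in pQp$ be a positive contraction with $ge=e$. We claim that
\begin{equation}\label{nocut}
16\,\tau(e)\le T\cE_p(g)+\tau(s(g)).
\end{equation}
Put $F_n=16E_Z(e)-E_Z(s(g))-T|\partial_{p_n}g|^2$ and $z_n=1_{(0,\infty)}(F_n)$. Since $d_n\le1/64$, the pair $(z_ne,z_ng)$ is a cut of $p_n$. Hence $\tau(F_n)\le16\tau(z_ne)\le32\tau(e_{n+1})$. The right side tends to $0$ and $\cE_{p_n}(g)\to\cE_p(g)$, which proves the claim.

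We deduce (2) by the dyadic truncation used for capacitary inequalities \cite{Mz11}. Let $g$ be as in (2). For $j\in\mathbf Z$, put $h_j=\min((2^{-j}g-1)_+,1)$ and $q_j=1_{[2^{j+1},\infty)}(g)$. Then $h_jq_j=q_j$ and $s(h_j)\le q_{j-1}$, so \eqref{nocut} gives
\[ 16\,\tau(q_j)\le T\cE_p(h_j)+\tau(q_{j-1}). \]
The elements $2^jh_j$ are non-decreasing functions of $g$ with sum $g$. Hence $\sum_j4^j\cE_p(h_j)\le\cE_p(g)$ by \eqref{joint}. Moreover $g^2/12\le\sum_j4^jq_j\le g^2/3$. Multiplying by $4^j$ and summing, we obtain
\[ \|g\|_2^2\le12\sum_j4^j\tau(q_j)\le T\cE_p(g).\qedhere \]
\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}]
Let $\delta=10^{-6}$ and $z=1_{[0,\delta]}(\theta)$. Cut down by $z$, and take $p\le z$ and $v$ from Proposition \ref{pruning}. In the original algebra,
\[ \tau(1-p)\le\delta^{-1}\tau(\theta(1-z))+4\tau(\theta z)\le10^7\eps. \]
We now work under $z$, so that $\theta\le\delta$.

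It suffices to treat a self-adjoint $x\in pNp$ with $E_P(x)=0$. Put $L=\cE_p(x)^{1/2}$, and take $k,m,g$ from Lemma \ref{average} with $\lambda=8$. Then $\|m\|_2=8\|x\|_2$, and Proposition \ref{pruning}(2) gives $\|g\|_2\le\sqrt{2T}\,L$. Choose a positive contraction $b\in pQp$ commuting with $k$ such that $bk=k-g$. Note that $(bk)^2\le m^2$. Put
\[ t=vb\in Q,\qquad\tilde x=txt^*. \]
We will compare $x$ with $\tilde x$ and apply \eqref{H} to $\tilde x$.

Since $t\in Q$, we have $\|(1-t)x\|_2=\|(1-t)k\|_2$. Also $(1-t)k=g+(1-v)bk$. Therefore
\begin{equation}\label{first}
\|x-\tilde x\|_2\le2\|g\|_2+2\|(1-v)m\|_2\le2\sqrt{2T}\,L+256\sqrt\delta\,\|x\|_2.
\end{equation}

Next, let $D=\xi t-t\xi_p=(\xi v-v\xi_p)b+v\,\partial_pb$. This vector commutes with $P$, so $\|Dx\|=\|Dk\|$. Using $(\partial_pb)k=\partial_p(k-g)-b\,\partial_pk$ and Lemma \ref{average}, we get
\[ \|Dk\|\le\|(\xi v-v\xi_p)m\|+2\sqrt2\,L\le(8\delta/\alpha)^{1/2}\|x\|_2+2\sqrt2\,L. \]
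Since $\partial\tilde x=Dxt^*+t(\partial_px)t^*-J(Dxt^*)$, it follows that
\[ \cE(\tilde x)^{1/2}\le7L+2(8\delta/\alpha)^{1/2}\|x\|_2. \]
Finally, $\omega=\omega\circ E_Q$ gives
\[ \omega(\tilde x^2)\le\omega(tx^2t^*)=\omega(tk^2t^*)\le\omega(m^2)\le64\,\delta\|x\|_2^2. \]
So \eqref{H} yields
\begin{equation}\label{second}
\|\tilde x-E_P(\tilde x)\|_2\le7\sqrt{2\alpha}\,L+16\sqrt\delta\,\|x\|_2.
\end{equation}
As $E_P(x)=0$, the norm $\|x\|_2$ is at most the sum of the left sides of \eqref{first} and \eqref{second}. Thus $\|x\|_2\le154\sqrt\alpha\,L+0.272\,\|x\|_2$, which gives $\|x\|_2^2\le10^5\alpha L^2$.
\end{proof}

Without a trace we return to the method of \cite{Ma18}, carried out over $Z$, and combine it with \eqref{H}.

\begin{proof}[Proof of Theorem \ref{general}]
Fix $\eps>0$. By assumption there are a finite set $S=JS\subset\Sigma$ and $\alpha>0$ for which \eqref{W} holds.

For $c>0$, let $1-p_0\in Q$ be the support of the positive part of the functional $\omega+\langle\,\cdot\,\xi,\xi\rangle-c\varphi$ on $Q$. Then
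\begin{equation}\label{degree}
\omega+\langle\,\cdot\,\xi,\xi\rangle\le c\varphi\quad\text{on }p_0Qp_0,
\end{equation}
and $c\varphi(1-p_0)\le\omega(1)+\|\xi\|^2$. Fix $c$ so large that $\varphi(1-p_0)+\alpha\|(1-p_0)\xi\|^2\le\eps$. Put $\theta'=\theta+4\alpha|(1-p_0)\xi|^2$, so that $\varphi(\theta')\le8\eps$. After discarding a projection of $Z$ of mass at most $256\eps$, we may assume that $\theta'\le1/32$. We will use that, for any projection $q$ and any self-adjoint $x\in qNq$,
\begin{equation}\label{boundary}
\cE(x)=\cE_q(x)+2\|(1-q)\xi x\|^2.
\end{equation}

By Zorn's lemma, let $e$ be maximal among the projections of $p_0Qp_0$ with $E_Z(e)\le\frac12$ and $8\alpha|\partial_{p_0}e|^2\le E_Z(e)$. By \eqref{HZ} and \eqref{boundary},
\[ \tfrac12E_Z(e)\le\tfrac14E_Z(e)+\theta'. \]
So $E_Z(e)\le4\theta'\le\frac18$. Put $p=p_0-e$. In the original algebra, $\varphi(1-p)\le289\eps$.

Let $f\in pQp$ be a projection with $E_Z(f)\le\frac14$. We have $|\partial_{p_0}(e+f)|^2\le|\partial_{p_0}e|^2+|\partial_pf|^2$, and the same holds for $zf$ whenever $z\in Z$ is a projection. Maximality of $e$ therefore forces $E_Z(f)\le8\alpha|\partial_pf|^2$. Apply this to $f=1_{(t,\infty)}(g^2)$, where $g\in(pQp)^+$ and $E_Z(s(g))\le\frac14$, and integrate over $t>0$. By \eqref{joint}, the Cauchy--Schwarz inequality and \eqref{degree},
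\[ \varphi(g^2)\le8\alpha\,\cE_p(g)^{1/2}\|g\xi_p+\xi_pg\|\le16\alpha\,\cE_p(g)^{1/2}(c\varphi(g^2))^{1/2}. \]
Hence $\varphi(g^2)\le256\alpha^2c\,\cE_p(g)$.

Define an $\Ad\,\cU(P)$-invariant positive functional on $pNp$ by
\[ \omega'(y)=\omega(y)+4\alpha\langle(1-p)\xi y,(1-p)\xi p\rangle. \]
By \eqref{degree}, $\omega'\le(1+4\alpha)c\varphi$ on $pQp$. We also have
\[ |(1-p)\xi p|^2\le|(1-p_0)\xi|^2+\tfrac12|\partial_{p_0}e|^2, \]
which gives $\omega'(zp)\le2\varphi(z\theta')\le\varphi(z)/16$ for $z\in Z^+$.

Now let $x\in pNp$ be self-adjoint with $E_P(x)=0$, and take $k,m,g$ from Lemma \ref{average} with $\lambda=2$. Then $k^2\le2m^2p+2g^2$ and $\varphi(m^2)=4\varphi(x^2)$. By \eqref{H} and \eqref{boundary},
\[ \varphi(x^2)\le2\alpha\,\cE_p(x)+\omega'(k^2)\le2\alpha\,\cE_p(x)+\tfrac12\varphi(x^2)+2(1+4\alpha)c\,\varphi(g^2). \]
Since $\varphi(g^2)\le512\alpha^2c\,\cE_p(x)$, this proves the inequality for self-adjoint $x$. The general case follows by taking real and imaginary parts.
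\end{proof}

\section{Applications}

Let $\Gamma\curvearrowright(X,\mu)$ be a nonsingular action, $A\subset X$ a set of finite positive measure and $S\subset\Gamma$ a finite set. For $B\subset A$, put
\[ \cE_B(f)=\sum_{g\in S}\int_{B\cap g^{-1}B}|f(gx)-f(x)|^2\,\rd\mu(x). \]
This fits our setting with $N=\rL^\infty(A)$. Indeed, let $f\in N$ act on $H_0=\bigoplus_{g\in S}\rL^2(A\cap g^{-1}A)$ by $f(gx)$ on the left and by $f(x)$ on the right. Take $H=H_0\oplus\overline{H_0}$ and $\xi=(1,\overline1)/\sqrt2$, with $J$ exchanging the two summands. Then $\cE_p=\cE_B$ for $p=1_B$. Since $N$ is abelian, the term $[x,b]$ in Theorem \ref{arbitrary} vanishes.

\begin{proof}[Proof of Theorem \ref{A}]
The implication $(2)\Rightarrow(1)$ follows from \eqref{converse}. Assume (1), fix $\eps>0$ and put $\delta=1/120$. Theorem \ref{arbitrary} gives a finite non-empty set $S\subset\Gamma$, a constant $\alpha$ and a set $B_0$ with $\mu(X\setminus B_0)\le81\eps$ such that
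\begin{equation}\label{global}
\forall f\in \rL^2(X),\quad\inf_{y\in \rL^2(Y)}\int_{B_0}|f-y|^2\,\rd\mu\le81\alpha\,\cE_X(f).
\end{equation}
The right side involves all of $X$, and we have to localize it. Let
\[ K=\Big(\frac12+\frac1{4|S|}\sum_{g\in S}(g+g^{-1})\Big)^n, \]
acting on $\rL^2(X)$. This is the averaging operator of a finitely supported symmetric probability measure $m$ on $\Gamma$. The spectral theorem gives $\cE_X(Kf)\le\frac{4|S|}{2n+1}\|f\|_2^2$. Applying \eqref{global} to $Kf$, we can fix $n$ so large that
\begin{equation}\label{mixing}
\langle Kf,f\rangle\le\delta\|f\|_2^2\quad\text{for all }f\in \rL^2(B_0)\text{ with }E_Y(f)=0.
\end{equation}

Consider pairs $(A,B)$, where $A\subset X$ is $Y$-measurable and $B\subset A\cap B_0$, and put
\[ F(A,B)=3\langle K1_A,1_{X\setminus A}\rangle+\frac4\delta\mu(A\setminus B)+\frac{30}\delta\langle K1_B,1_{A\setminus B}\rangle. \]
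By Zorn's lemma there is a pair, minimal for inclusion, such that $F(A,B)+\mu(B_0\setminus B)\le F(X,B_0)$. In particular $\mu(X\setminus B)\le81(1+34/\delta)\eps$. We claim that
\begin{equation}\label{core}
K1_A\ge\tfrac13\text{ on }A,\qquad E_Y(1_{A\setminus B})\le\delta,\qquad K1_B\ge\tfrac1{12}\text{ on }B.
\end{equation}
In each case let $D$ be the set where the inequality fails. We check that removing $D$ decreases $F$ by at least $\mu(D)$, so that $D$ is null by minimality.

In the first two cases $D$ is a $Y$-measurable subset of $A$, and we remove it from both $A$ and $B$. The last two terms of $F$ do not increase, and the first changes by at most $3\langle2K1_A-1,1_D\rangle$. In the first case this is at most $-\mu(D)$. In the second it is at most $3\mu(D)$, while the middle term decreases by at least $4\mu(D)$. In the third case we remove $D$ from $B$ only. The middle term increases by $4\mu(D)/\delta$. The last term changes by at most $\frac{30}\delta\langle2K1_B-K1_A,1_D\rangle\le-5\mu(D)/\delta$. This proves \eqref{core}.

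By \eqref{core}, every $u\in \rL^2(X)$ can be written on $B$ as $f+y$, with $y\in \rL^2(Y)$, $f\in \rL^2(B)$ and $E_Y(f)=0$. For $g\in\Gamma$, put $A_g=A\cap g^{-1}A$, $B_g=B\cap g^{-1}B$ and $d_g=1_{B_g}(f\circ g-f)$. On $A_g$ we have $E_Y(1_{B_g})\ge1-2\delta\ge\frac12$, and the sets $B\setminus B_g$ and $g^{-1}B\setminus B_g$ have conditional measure at most $\delta$. Since $E_Y(f)=E_Y(f\circ g)=0$, the conditional Cauchy--Schwarz inequality gives
\[ |E_Y(d_g)|^2\le2\delta\,E_Y(|f|^2+|f\circ g|^2). \]
So the projection of $d_g$ onto $1_{B_g}\rL^2(Y)$ has squared norm at most $8\delta\|f\|_2^2$. The function $y\circ g-y$ is $Y$-measurable. Using \eqref{mixing} and \eqref{core}, we obtain
\begin{align*}
\sum_gm(g)\int_{B_g}|u\circ g-u|^2\,\rd\mu&\ge\sum_gm(g)\|d_g\|_2^2-8\delta\|f\|_2^2\\
&=2\int|f|^2K1_B\,\rd\mu-2\langle Kf,f\rangle-8\delta\|f\|_2^2\\
&\ge\big(\tfrac16-10\delta\big)\|f\|_2^2=\tfrac1{12}\int_B|u-y|^2\,\rd\mu.\qedhere
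\end{align*}
\end{proof}

Relative to the invariant functions, we get the best constant for a given set $S$, up to a universal factor. Put $V_B(f)=\inf_y\int_B|f-y|^2\,\rd\mu$, where $y$ runs over the bounded $\Gamma$-invariant functions.

\begin{cor}\label{actions}
Let $\Gamma\curvearrowright(X,\mu)$ be a nonsingular action of a discrete group on a $\sigma$-finite measure space, not necessarily ergodic. Let $A$ and $S$ be as above and let $\alpha,\eps>0$.
\begin{enumerate}
\item If $V_A(f)\le\alpha\,\cE_A(f)+\eps$ whenever $|f|\le1$, then there is $B\subset A$ with $\mu(A\setminus B)\le10^7\eps$ such that $V_B(f)\le10^5\alpha\,\cE_B(f)$ for all $f\in \rL^2(X)$.
\item If $B\subset A$ satisfies $\mu(A\setminus B)\le\eps$ and $V_B\le\alpha\,\cE_B$, then $V_A(f)\le\alpha\,\cE_A(f)+4\eps$ whenever $|f|\le1$.
\end{enumerate}
\end{cor}
\begin{proof}
For (1), normalize $\mu|_A$ and let $P$ consist of the restrictions to $A$ of bounded invariant functions. Theorem \ref{sharp} gives $p=1_B$. For bounded $f$, apply it to $pf$ minus its conditional expectation onto $Pp$, which has the same energy as $pf$. Unbounded functions are handled by truncation. For (2), note that the infimum defining $V_B(f)$ can be taken over $|y|\le1$.
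\end{proof}

For a strongly ergodic action and any $\eps>0$, the hypothesis of (1) holds for some $S$ and $\alpha$. So Corollary \ref{actions} contains \cite[Theorem A]{Ma18}.

We end with the relative versions of Connes' theorem. An inclusion $L\subset M$ has \emph{w-spectral gap} if every bounded $L$-central net in $M$ lies asymptotically in $L'\cap M$. It has \emph{spectral gap} if the same holds for all nets that are bounded in $\|\cdot\|_2$.

\begin{cor}\label{connes}
Let $(M,\tau)$ be a tracial von Neumann algebra.
\begin{enumerate}
\item Let $P\subset M$ be any von Neumann subalgebra. All bounded central nets of $M$ lie asymptotically in $P$ if and only if, for every $\eps>0$, there are a projection $p\in M$ with $\tau(1-p)\le\eps$ and a finite set $F\subset M$ such that
\[ \forall x\in M,\quad\inf_{y\in P}\|p(x-y)p\|_2\le\sum_{a\in F}\|xa-ax\|_2. \]
\item Suppose that $L\subset M$ has w-spectral gap and that $P=L'\cap M$ is a factor. Then there are a finite set $F\subset\cU(P'\cap M)$ and $\kappa>0$ such that
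\[ \forall x\in M,\quad\|x-E_P(x)\|_2\le\kappa\sum_{u\in F}\|xu-ux\|_2. \]
In particular, a subfactor $L=(L'\cap M)'\cap M$ with w-spectral gap has spectral gap.
\end{enumerate}
\end{cor}
\begin{proof}
Item (1) is Theorem \ref{C} with $N=M$. For (2), Theorem \ref{C} gives a finite set $S\subset\cU(L)$ and a projection $p\in P'\cap M$ with $\tau(p)\ge\frac12$, with $b=0$. The center of $P'\cap M$ commutes with $L$ and with $P$, so it is trivial. We finish as in \cite[Theorem 3.1]{Ma18}. Choose $w\in\cU(P'\cap M)$ with $w(1-p)w^*\le p$. For $y\in P$, the element $x-y$ has the same commutators with $p$ and $w$ as $x$. Hence
\[ \|x-y\|_2\le2\|p(x-y)p\|_2+\|[x,p]\|_2+\|[x,w]\|_2, \]
and we take $F=S\cup\{2p-1,w\}$. For the last assertion, if $L=P'\cap M$ is a factor, then the center of $P$ is $L\cap L'=\mathbf C$.
\end{proof}

\end{document}
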